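\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\supp{supp}
\newcommand\T{\mathbb T}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\F{\mathcal F}
\newcommand\N{\mathcal N}
\newcommand\Wm{\dot W^{-1,\infty}}

\title[A short proof of instantaneous blowup for MHD]
{A short proof of instantaneous blowup for MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
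Dai showed that, from any smooth data, the incompressible magnetohydrodynamic
system on $\T^d$ has a weak solution that is classical except at one prescribed
time, immediately after which both fields blow up at the critical rate. We give a
short, self-contained proof. The solution is a limit of smooth solutions whose data
are generated by an explicit rule that splits one shear packet into three. One
algebraic identity replaces the geometric lemmas, and one Gr\"onwall inequality for
Fourier coefficients controls the errors. The argument is the same in all
dimensions, and it gives the bound in $L^\infty_t\Wm_x$ also for $d=2$. As in the
original construction, the fields have three components when $d=2$; we show that
this is necessary.
\end{abstract}

\maketitle

\begingroup
\setlength{\parskip}{0pt}
\tableofcontents
\endgroup

\section{Introduction}

This paper concerns the viscous and resistive magnetohydrodynamic (MHD) equations
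\begin{equation}\label{mhd}
\begin{split}
\partial_t u-\Delta u+\div(u\otimes u-B\otimes B)+\nabla P&=0,\\
\partial_t B-\Delta B+\div(u\otimes B-B\otimes u)&=0,\\
\div u&=0
\end{split}
\end{equation}
on $\T^d=(\R/2\pi\mathbb Z)^d$, $d\ge2$, where
$\div(v\otimes w)=\sum_j\partial_j(v_jw)$. The velocity $u$ and the magnetic field
$B$ take values in $\R^m$, $m=\max\{d,3\}$. Thus for $d=2$ they have three
components and $\partial_3=0$. This is the setting of the construction in
\cite[Section 3.2]{Dai}; see also Proposition \ref{prop:planar} below. A solution
is called \emph{classical} on a time interval if it is smooth there in space and
time.

\begin{definition}\label{def:weak}
A pair $u,B\in L^2(\T^d\times[0,T])$ is a \emph{weak solution} with data
$(u_0,B_0)$ if $\div u(t)=0$ for almost every $t$ and
\begin{align*}
\int u_0\cdot\varphi(0)\,dx+\iint u\cdot(\partial_t\varphi+\Delta\varphi
+u\cdot\nabla\varphi)-B\cdot(B\cdot\nabla\varphi)\,dx\,dt&=0,\\
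\int B_0\cdot\varphi(0)\,dx+\iint B\cdot(\partial_t\varphi+\Delta\varphi
+u\cdot\nabla\varphi)-u\cdot(B\cdot\nabla\varphi)\,dx\,dt&=0
\end{align*}
for all smooth divergence-free $\varphi$ that vanish for $t\ge T$.
\end{definition}

The equations are invariant under
$(u,B)\mapsto\lambda(u,B)(\lambda x,\lambda^2t)$. The rates
$\|u(t)\|_\infty\sim t^{-1/2}$ and $\|\nabla u(t)\|_\infty\sim t^{-1}$ are critical
for this scaling. So are the spaces $\Wm\subset BMO^{-1}$, the
Ladyzhenskaya--Prodi--Serrin norm $\|u\|_{L^2_tL^\infty_x}$, and the
Beale--Kato--Majda type norm $\|\nabla u\|_{L^1_tL^\infty_x}$. Cheskidov, Dai and
Palasek \cite{CDP} discovered that a classical Navier--Stokes flow can be continued
by a solution that blows up from the right at the critical rate. Dai \cite{Dai}
obtained such solutions for \eqref{mhd}, with both fields blowing up. Our purpose
is to give a simpler proof of that theorem.

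\subsection{Main results}

\begin{theorem}\label{main-thm}
Let $d\ge2$ and $u_0,B_0\in C^\infty(\T^d;\R^m)$ with $\div u_0=0$. Let $T>0$ be any
time such that the classical solution with these data exists on $[0,T]$. Let
$T_*\in[0,T)$, and let $\Phi:[0,\infty)\to[1,\infty)$ be nondecreasing and
unbounded. Then \eqref{mhd} has a weak solution $(u,B)$ on $[0,T]$ with data
$(u_0,B_0)$ and the following properties, where $v$ stands for either of $u,B$.
\begin{enumerate}[1.,ref=\arabic*,left=1em]
\item\label{it1} On $[0,T_*]$ it coincides with the classical solution.
\item\label{it2} It is classical on $(T_*,T]$. There are $c,C>0$ and a sequence
$t_k\to T_*+$, the same for both fields, such that
\[
\|v(t_k)\|_\infty\ge\frac{c}{\sqrt{t_k-T_*}},\qquad
\|\nabla\times v(t_k)\|_\infty\ge\frac{c}{t_k-T_*},
\]
while for all $t\in(T_*,T]$
\[
\|v(t)\|_\infty\le\frac{C}{\sqrt{t-T_*}},\qquad
\|\nabla v(t)\|_\infty\le\frac{C}{t-T_*}.
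\]
\item\label{it3} $v\in L^\infty([0,T];\Wm)$, and $v$ is weak-* continuous on
$[0,T]$ with values in $BMO^{-1}$.
\item\label{it4} $v\in L^2([0,T];L^p)$ for every $p<\infty$, and
\[
\int_0^T\frac{\|v(t)\|_\infty^2}{\Phi(\|v(t)\|_\infty)}\,dt
+\int_0^T\frac{\|\nabla v(t)\|_\infty}{\Phi(\|\nabla v(t)\|_\infty)}\,dt<\infty .
\]
\end{enumerate}
\end{theorem}

The choice $\Phi(z)=1+(\log\log(e+z))^c$, with any $c>0$, gives
\cite[Theorem 1.1]{Dai}. There the $\Wm$ bound is stated only for $d\ge3$. That an
arbitrary weight $\Phi$ is possible was remarked for the Navier--Stokes equations
in \cite{CDP}. As in \cite{Dai}, we do not need to assume $\div B_0=0$; if this
holds initially, it holds for all time. Letting the blowup time range over
$[T_*,T)$ gives a continuum of distinct solutions that agree on $[0,T_*]$, with the
properties listed in \cite[Theorem 1.2]{Dai}.

Two-component fields on $\T^2$ are set aside in \cite{Dai} and studied by Dai and
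Yang \cite{DY}, who give lower bounds only for the velocity and point to a
geometric obstruction for $B$. The obstruction is real.

\begin{proposition}\label{prop:planar}
Let $u,B:\T^2\times(T_*,T]\to\R^2$ be a classical solution of \eqref{mhd} with
$u,B\in L^2_tL^4_x$. If $B(t)\to0$ in distributions as $t\to T_*+$, then
$B\equiv0$.
\end{proposition}

So for two-component fields with $B_0=0$, the lower bounds on $B$ in Theorem
\ref{main-thm} are incompatible with the other conclusions. All the other
conclusions do hold for two-component fields; see Remark \ref{rem:sigma0}.

\textbf{Organization of the paper.} Section \ref{sec:notation} fixes the norms, and
Section \ref{sec:idea} explains the method and its sources. The packets and their
splitting rule are defined in Section \ref{sec:blocks}. One step of the iteration
consists of an approximate solution (Section \ref{sec:principal}) and its
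correction (Section \ref{sec:corrector}). Section \ref{sec:proof} passes to the
limit. An elementary estimate for oscillating functions is proved in the appendix.

\section{Notations}\label{sec:notation}

We write $Z=(u,B)$. The Leray projection $\PP$ and all differential operators act
on each of the two fields. Put
\[
\N(Z)=\PP\div\big(u\otimes u-B\otimes B,\ u\otimes B-B\otimes u\big)
=\mathcal B(Z,Z),
\]
with $\mathcal B$ bilinear and symmetric. The second tensor is skew, so $\PP$ does
not change its divergence. Hence, for data with divergence-free velocity,
\eqref{mhd} is equivalent to
\begin{equation}\label{eq}
\partial_tZ-\Delta Z+\N(Z)=0 .
\end{equation}
The spatial mean of $Z$ is conserved. We use two standard facts about \eqref{eq}.
\begin{enumerate}[(L1),left=1em]
\item A smooth datum has a unique smooth solution, which continues as long as
$\|Z(t)\|_\infty$ stays bounded.
\item Smooth solutions that are uniformly bounded on $\T^d\times[t',T]$ are
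uniformly bounded in every $C^j(\T^d\times[t'',T])$, for $t''>t'$.
\end{enumerate}
They follow from the usual contraction argument in $H^j$, $j>d/2$, and the energy
inequalities
$\frac{d}{dt}\|Z\|_{H^j}^2+\|\nabla Z\|_{H^j}^2\le C_j\|Z\|_\infty^2\|Z\|_{H^j}^2$,
$j\ge0$.

The curl of $v$ is the matrix $(\partial_iv_j-\partial_jv_i)$, and
$\|f\|_{C^1}=\|f\|_\infty+\|\nabla f\|_\infty$. We set
\[
\|f\|_{\Wm}=\inf\Big\{\|F\|_\infty:\ f-\fint f=\div F\Big\}\le C\|f\|_\infty .
\]
Replacing $L^\infty$ by $BMO$ defines $BMO^{-1}$ \cite{KT}. It is the dual of a
Hardy--Sobolev space in which smooth functions are dense. Therefore a curve that is
bounded in $\Wm$ and continuous in distributions is weak-* continuous in
$BMO^{-1}$.

Errors at time $t\ge0$ are measured in the norms
\[
\|f\|_{X^\nu_t}=\sum_{n\in\mathbb Z^d}\omega_t(n)\langle n\rangle^\nu|\hat f(n)|,
\qquad \omega_t(n)=1+\tfrac t2|n|^2,\qquad \langle n\rangle=\max\{1,|n|\},
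\]
where $\nu\in\{-1,0,1\}$. The projection $\PP$ does not increase them, and a
derivative maps $X^0_t$ to $X^{-1}_t$. The inequality
$\omega_t(n+n')\le2\omega_t(n)\omega_t(n')$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{bilinear}
\|\mathcal B(Z,Z')\|_{X^{-1}_t}\le C\|Z\|_{X^0_t}\|Z'\|_{X^0_t},\qquad
\|f\|_{X^0_t}^2\le\|f\|_{X^{-1}_t}\|f\|_{X^1_t}.
\end{equation}
Since $\omega_t(n)\ge\max\{1,\ t^{1/2}|n|,\ t|n|^2/2\}$, every $f$ of zero mean
satisfies
\begin{equation}\label{embed}
\|f\|_{\Wm}+t^{1/2}\|f\|_\infty+t\|\nabla f\|_\infty\le4\|f\|_{X^{-1}_t}.
\end{equation}

Finally, we collect the critical norms on a time interval $I\subset(0,T]$ into
\[
[f]_I=\sup_{t\in I}\big(t^{1/2}\|f\|_\infty+t\|\nabla f\|_\infty\big)
+\|f\|_{L^2(I;L^\infty)}+\|\nabla f\|_{L^1(I;L^\infty)} .
\]
Directly from the definition,
\begin{equation}\label{short}
[f]_I\le2\tau^{1/2}\sup_{t\in I}\|f\|_{C^1}\qquad
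\text{if } I\subset(0,\tau],\ \tau\le1 .
\end{equation}
By \eqref{bilinear} and \eqref{embed}, if $f$ has zero mean then
\begin{equation}\label{XtoCrit}
[f]_{(0,T]}\le C\Big(\sup_{t\le T}\|f\|_{X^{-1}_t}+\int_0^T\|f\|_{X^1_t}\,dt\Big).
\end{equation}
The constants in this section depend only on $d$ (and $j$).

\section{Main ideas of the construction}\label{sec:idea}

\subsection{Relation to earlier work}

The mechanism is the inverse cascade of \cite{CDP}. A shear wave of frequency and
amplitude $\lambda$ dies in time $\lambda^{-2}$, and its self-interaction leaves
behind the preceding wave. Such waves, with supports that shrink from one
generation to the next, come from Coiculescu and Palasek \cite{CP}. The underlying
transfer from high to low frequencies goes back to Bourgain and Pavlovi\'c
\cite{BP}, and the use of disjointly supported shear flows to Daneri and
Sz\'ekelyhidi \cite{DS}. A related cascade is used in \cite{CH}.

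Three further ingredients are borrowed. An induction over exact solutions, with a
rapidly decaying term that cancels the previous datum, appears in the work of Miao,
Nie and Ye \cite{MNY} on non-uniqueness in $BMO^{-1}(\T^2)$; they attribute that
term to \cite{CP}. Planar velocities coupled to vertical magnetic fields are
considered in \cite{DY}. Our stability lemma is the estimate of Lei and Lin
\cite{LL}, in the perturbative form found in \cite{Ben}, with a time-dependent
weight in the spirit of \cite{Bae}. No result of these papers is used without
proof.

To our knowledge, the splitting rule of Section \ref{sec:blocks} is new. In
\cite{CDP,Dai,DY,MNY} the amplitudes come from geometric lemmas that decompose a
general tensor, and the resulting waves must be kept from interacting by means of
disjoint pipes, separated frequencies or steady Euler flows. Here only one special
field is ever decomposed. This is done by a formula, and the pieces have disjoint
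supports automatically, even in the plane. Each frequency is chosen after the
previous step is complete, and we only perturb smooth fields. As a result, the
proof needs none of the mollifiers, intermediate scales or commutator estimates of
\cite{Dai}. It also needs no linear theory around a singular flow and no estimate
in $BMO$.

\subsection{Heuristics of the construction}

This subsection is only a guide. Let $\xi\perp\theta$ be horizontal unit vectors,
let $\Theta=(\theta,\sigma e_3)$, and let $h(s,y)$ be a periodic solution of the
one-dimensional heat equation. The wave
\[
W\approx\lambda\,a(x_1,x_2)\,h_y(\lambda^2t,\lambda\xi\cdot x)\,\Theta
\]
has self-interaction $\lambda^2\,\PP\big(h_y^2\,\partial_\theta(a^2)\Theta\big)$.
Averaged over the phase and integrated in time, this delivers an impulse
$D=-\mu\,\PP\big(\partial_\theta(a^2)\Theta\big)$, where $\mu>0$ depends only on
$h$. So after a short initial layer, the data $Z_*+W(0)$ and $Z_*+D$ lead to almost
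the same solution.

For a suitable $h$, the field $W(0)$ is itself, up to a small error, the impulse of
three new packets. Their amplitudes are of size $\sqrt a$ and lie on disjoint
stripes. Two of the packets are tilted, and they produce the oscillation of $W(0)$.
The third turns the mean impulse into a gradient, and it keeps the value of
$|\sigma|$, so that the magnetic field does not fade. The step can therefore be
repeated. Square roots keep the amplitudes of order one, which gives the critical
rate. The supports shrink geometrically, so the data converge weakly to $Z_*$.

\section{Building blocks}\label{sec:blocks}

In Sections \ref{sec:blocks} and \ref{sec:principal} and in Proposition
\ref{prop:step}, the frequency $\lambda\ge1$ is a free real parameter, and
$t\in[0,T]$. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on
everything except $\lambda$, $t$ and $x$.

\subsection{The profiles}

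Let $\rho_\circ$ be the $2\pi$-periodic function equal to $\exp(1-1/(1-4y^2))$ for
$|y|<\frac12$ and to $0$ for $\frac12\le|y|\le\pi$. Put
$\rho_\pm(y)=\rho_\circ(y\mp2)$. These three functions take values in $[0,1]$, all
their positive powers are smooth, and their supports in $\T$ are disjoint intervals
of length $1$. Also $\rho_\circ(0)=1$.

Let $h(s,y)$ solve $h_s=h_{yy}$ on $[0,\infty)\times\T$, with
\[
h(0,\cdot)=\sqrt2\,(\rho_--\rho_+),\qquad\text{and put}\qquad
g=\rho_++\rho_--2\rho_\circ .
\]
Both $h$ and $g$ have zero mean in $y$. In particular
$|\partial_y^jh|\le C_je^{-s}$ for all $j$. Define
\[
\mu=\frac12\fint h(0,y)^2\,dy\in(0,1),\qquad
\gamma(s)=\frac1{2\mu}\fint h(s,y)^2\,dy .
\]
The energy identity for the heat equation gives
\begin{equation}\label{gamma}
\gamma(0)=1,\qquad 0\le\gamma(s)\le e^{-2s},\qquad
\fint h_y(s,y)^2\,dy=-\mu\gamma'(s).
\end{equation}

\subsection{Packets}

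\begin{definition}
A \emph{packet} is a triple $(a,\theta,\sigma)$. Here $\theta$ is a unit vector in
the $(x_1,x_2)$-plane, $\sigma\in[-1,1]$, and $a\in C_c^\infty((-\pi,\pi)^2)$ is a
function with $0\le a\le3/\mu$ all of whose positive powers are smooth. A
\emph{family} $\F$ is a finite set of packets whose amplitudes $a$ have pairwise
disjoint supports.
\end{definition}

A function compactly supported in $(-\pi,\pi)^2$ is extended periodically and
regarded as a function on $\T^d$ that is independent of $x_3,\dots,x_d$. This
applies to products such as $a(x)\rho_\circ(\lambda\xi\cdot x)$, so frequencies and
directions need not be rational. We write $\Omega(\F)\subset\T^d$ for the union of
the sets $\{a>0\}$. To a packet we attach
\[
\xi=\theta^\perp,\qquad \Theta=(\theta,\sigma e_3),\qquad
\Theta^*=(\theta,-\sigma e_3),\qquad \Xi=(\xi,0).
\]
Suppose that each packet of $\F$ is given a smooth function $f(x_1,x_2)$ supported
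in $\supp a$. Different packets do not interact and $\partial_3f=0$, so the
definition of $\N$ gives
\begin{equation}\label{burgers}
\N\Big(\sum_\F f\,\Theta\Big)=\PP\sum_\F\partial_\theta(f^2)\,\Theta .
\end{equation}
The \emph{impulse} of $\F$ is the divergence-free field of zero mean
\begin{equation}\label{impulse}
D(\F)=-\mu\,\PP\sum_\F\partial_\theta(a^2)\,\Theta .
\end{equation}

\subsection{The wave of a family}

From now on $h$ and its derivatives are evaluated at
$(\lambda^2t,\lambda\xi\cdot x)$, and $g,\rho_\circ,\rho_\pm$ at
$\lambda\xi\cdot x$, where $\xi$ belongs to the packet in question. All these
functions are annihilated by $\partial_\theta$. The \emph{wave} of $\F$ at frequency
$\lambda$ is
\begin{equation}\label{wave}
W=\sum_\F\big(\partial_\xi(ah)\,\Theta-\partial_\theta(ah)\,\Xi\big).
\end{equation}
Both of its components are divergence-free. We have $W=W^{\rm m}+W^{\rm c}$, where
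\begin{equation}\label{wave-split}
W^{\rm m}=\lambda\sum_\F a\,h_y\,\Theta,\qquad
W^{\rm c}=\sum_\F h\,(\partial_\xi a\,\Theta-\partial_\theta a\,\Xi).
\end{equation}

\begin{lemma}\label{le:wave}
There are constants $C_0,c_0>0$, independent of $\F$, such that the following holds
for all $\lambda$ that are sufficiently large depending on $\F$.
\begin{enumerate}[(i),left=1em]
\item $W=\div\Psi$ for a tensor field $\Psi$, and with $\Omega=\Omega(\F)$,
\[
|\Psi|\le C_0\mathbf 1_\Omega,\qquad
|W|\le C_0\lambda e^{-\lambda^2t}\mathbf 1_\Omega,\qquad
|\nabla W|\le C_0\lambda^2e^{-\lambda^2t}.
\]
\item Suppose that $\F$ contains a packet with $|\sigma|=1$ and $a(0)>0$. Then at
$t=\lambda^{-2}$ both the velocity and the magnetic component $w$ of $W$ satisfy
\[
\|w\|_\infty\ge c_0\,a(0)\lambda,\qquad
\|\nabla\times w\|_\infty\ge c_0\,a(0)\lambda^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Psi=\sum_\F ah\,(\xi\otimes\Theta-\theta\otimes\Xi)$. By \eqref{wave-split},
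\begin{equation}\label{leading}
W=\lambda\sum_\F ah_y\Theta+O(e^{-\lambda^2t}),\qquad
\nabla W=\lambda^2\sum_\F ah_{yy}\,\xi\otimes\Theta+O(\lambda e^{-\lambda^2t}).
\end{equation}
At each point at most one packet contributes, and $a\le3/\mu$. Since $a\ge0$, we
have $\nabla a=0$ wherever $a=0$, so $W=0$ outside $\Omega$. This proves (i).

The function $h(1,\cdot)$ is not constant. Fix $y_1,y_2\in[-\pi,\pi]$ with
$h_y(1,y_1)\ne0$ and $h_{yy}(1,y_2)\ne0$. Evaluate \eqref{leading} at
$t=\lambda^{-2}$ and $x=y_i\xi/\lambda$, where $a(x)=a(0)+O(\lambda^{-1})$. Both
components of $\Theta$ are unit vectors orthogonal to $\xi$, and (ii) follows.
\end{proof}

\subsection{The splitting rule}

Let $\F^\lambda$ be obtained from $\F$ by replacing every packet
$(a,\theta,\sigma)$ with the three packets
\begin{equation}\label{children}
\begin{aligned}
(a_\pm,\theta_\pm,\sigma_\pm)&=\Big(\sqrt{3a\rho_\pm/\mu},\
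\frac{\sqrt2\,\xi\pm\theta}{\sqrt3},\ \pm\frac{\sigma}{\sqrt3}\Big),\\
(a_\circ,\theta_\circ,\sigma_\circ)&=\Big(\sqrt{2a\rho_\circ/\mu},\ \theta,\
-\sigma\Big).
\end{aligned}
\end{equation}

\begin{lemma}[Splitting lemma]\label{le:split}
The set $\F^\lambda$ is a family, $\Omega(\F^\lambda)\subset\Omega(\F)$, and
$|\Omega(\F^\lambda)|\le\frac12|\Omega(\F)|$ for large $\lambda$. If $W$ is the
wave of $\F$ at frequency $\lambda$, then
\begin{equation}\label{data-error}
\|D(\F^\lambda)-W(0)\|_{X^{-1}_0}\lesssim\lambda^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Every positive power of a new amplitude is a constant times a product of positive
powers of $a$ and of one $\rho_\ell$, so it is smooth. The new amplitudes are at
most $\sqrt{3a/\mu}\le3/\mu$. Their supports are disjoint and contained in
$\supp a$. A bounded periodic function of $\lambda\xi\cdot x$ converges weak-* to
its mean as $\lambda\to\infty$. Hence
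$|\Omega(\F^\lambda)|\to\frac3{2\pi}|\Omega(\F)|$, and $\frac3{2\pi}<\frac12$.

Fix a packet of $\F$. Put $f_\ell=a\rho_\ell$ for $\ell\in\{+,-,\circ\}$, and
$S=f_++f_-$. Since $\Theta_\pm=(\sqrt2\,\Xi\pm\Theta)/\sqrt3$ and
$\Theta_\circ=\Theta^*$,
\begin{align*}
\mu\sum_\ell\partial_{\theta_\ell}(a_\ell^2)\,\Theta_\ell
&=\sum_\pm\big(\sqrt2\,\partial_\xi f_\pm\pm\partial_\theta f_\pm\big)
\big(\sqrt2\,\Xi\pm\Theta\big)+2\partial_\theta f_\circ\,\Theta^*\\
&=2\partial_\xi S\,\Xi+\partial_\theta S\,\Theta+2\partial_\theta f_\circ\,\Theta^*\\
&\qquad+\sqrt2\,\partial_\xi(f_+-f_-)\,\Theta+\sqrt2\,\partial_\theta(f_+-f_-)\,\Xi .
\end{align*}
Now $(2\nabla S,0)=2\partial_\xi S\,\Xi+\partial_\theta S\,(\Theta+\Theta^*)$.
Moreover $S-2f_\circ=ag$ and, at $t=0$, $\sqrt2(f_--f_+)=ah$. We arrive at the
identity
\begin{equation}\label{identity}
\mu\sum_\ell\partial_{\theta_\ell}(a_\ell^2)\,\Theta_\ell
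=(2\nabla S,0)-\partial_\xi(ah)\,\Theta-\partial_\theta(ah)\,\Xi
-\partial_\theta(ag)\,\Theta^* .
\end{equation}
Apply $-\PP$, sum over $\F$, and subtract $W(0)=\PP W(0)$. This gives
\[
D(\F^\lambda)-W(0)=\PP\sum_\F\partial_\theta a\,\big(2h\,\Xi+g\,\Theta^*\big).
\]
Lemma \ref{le:osc}, applied at $t=0$ to the profiles $h$ and $e^{-s}g$, yields
\eqref{data-error}.
\end{proof}

\section{The principal part of the solution}\label{sec:principal}

Translate time so that $T_*=0$, and write $T$ again for the remaining time. Let
$\bar Z$ be the given classical solution on $[0,T]$, and let $Z_*=\bar Z(0)$. Call a
family $\F$ \emph{admissible} if the solution $Z_\F$ of \eqref{eq} with datum
$Z_*+D(\F)$ is smooth on all of $[0,T]$.

Fix an admissible family $\F$, write $D=D(\F)$, and let $W$ be its wave at
frequency $\lambda$. Our approximation to $Z_{\F^\lambda}$ is
\begin{equation}\label{Y}
Y=Z_\F+W-\gamma(\lambda^2t)\,D,\qquad\text{so that}\qquad Y(0)=Z_*+W(0).
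\end{equation}

\begin{proposition}\label{prop:error}
The error $E=\partial_tY-\Delta Y+\N(Y)$ has zero mean, and
\[
\int_0^T\|Y\|_{X^0_t}^2\,dt\lesssim1,\qquad
\int_0^T\|E\|_{X^{-1}_t}\,dt\lesssim\lambda^{-1}.
\]
\end{proposition}

\begin{proof}
The error has zero mean because $W$, $D$ and all values of $\N$ do. Write
$Y=Z_\F+W^{\rm m}+V$ with $V=W^{\rm c}-\gamma D$. By smoothness of $Z_\F$ and $D$,
\eqref{gamma} and Lemma \ref{le:osc},
\begin{equation}\label{sizes}
\|Z_\F\|_{X^0_t}\lesssim1,\qquad
\|W^{\rm m}\|_{X^0_t}\lesssim\lambda e^{-\lambda^2t/2},\qquad
\|V\|_{X^0_t}\lesssim e^{-\lambda^2t/2}.
\end{equation}
This proves the bound on $Y$. Since $Z_\F$ solves \eqref{eq}, we have
$E=E_1+E_2+E_3$ with
\begin{align*}
E_1&=(\partial_t-\Delta)W+\gamma\Delta D,\\
E_2&=\N(W^{\rm m})-\lambda^2\gamma'D,\\
E_3&=2\mathcal B(Z_\F,W^{\rm m}+V)+\mathcal B(V,2W^{\rm m}+V).
\end{align*}
It suffices to show that $\|E_i\|_{X^{-1}_t}\lesssim\lambda e^{-\lambda^2t/2}$ for
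each $i$.

For $E_1$, recall from \eqref{wave} that $W$ consists of first derivatives of the
functions $ah$. Since $h_s=h_{yy}$,
\[
(\partial_t-\Delta)(ah)=-2\lambda\,\partial_\xi a\;h_y-\Delta a\;h .
\]
By Lemma \ref{le:osc} this is $O(\lambda e^{-\lambda^2t/2})$ in $X^0_t$. The term
$\gamma\Delta D$ is $O(e^{-2\lambda^2t})$ in $X^{-1}_t$.

For $E_2$, formulas \eqref{burgers}, \eqref{impulse} and \eqref{gamma} give
\[
E_2=\lambda^2\,\PP\sum_\F\Big(h_y^2-\fint h_y^2\,dy\Big)\,
\partial_\theta(a^2)\,\Theta .
\]
The profile in parentheses has zero mean, so Lemma \ref{le:osc} with $\nu=-1$
gives the required bound.

For $E_3$, use \eqref{bilinear} and \eqref{sizes}.
\end{proof}

\section{Construction of the perturbation}\label{sec:corrector}

The approximation $Y$ is large, but the quantity $\int\|Y\|_{X^0_t}^2\,dt$ is
bounded independently of $\lambda$. This is all that stability requires.

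\begin{lemma}[Stability]\label{le:stab}
For every $K>0$ there are $\varepsilon_K,C_K>0$ with the following property. Let
$Y$ be smooth on $\T^d\times[0,T]$ with $\int_0^T\|Y\|_{X^0_t}^2\,dt\le K$, and let
$r_0$ be smooth on $\T^d$. Assume that $r_0$ and $E=\partial_tY-\Delta Y+\N(Y)$
have zero mean, and that
\[
\varepsilon:=\|r_0\|_{X^{-1}_0}+\int_0^T\|E\|_{X^{-1}_t}\,dt\le\varepsilon_K .
\]
Then the solution of \eqref{eq} with datum $Y(0)+r_0$ is smooth on $[0,T]$. It
equals $Y+r$, where $r$ has zero mean and
\[
\sup_{t\le T}\|r\|_{X^{-1}_t}+\int_0^T\|r\|_{X^1_t}\,dt\le C_K\,\varepsilon .
\]
\end{lemma}

\begin{proof}
As long as the solution is smooth, $r$ satisfies
\[
\partial_tr-\Delta r=G:=-\mathcal B(2Y+r,r)-E .
\]
Hence $r$ has zero mean, and for $n\neq0$ and almost every $t$,
\[
\partial_t|\hat r(n)|+|n|^2|\hat r(n)|\le|\hat G(n)| .
\]
Multiply by $\omega_t(n)/|n|$, use $\partial_t\omega_t\le\frac12|n|^2\omega_t$, and
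sum over $n$. Put $\alpha=\|r\|_{X^{-1}_t}$ and $\beta=\|r\|_{X^1_t}$. By
\eqref{bilinear} and Young's inequality,
\begin{align*}
\alpha'+\tfrac12\beta
&\le C\|Y\|_{X^0_t}\sqrt{\alpha\beta}+C\alpha\beta+\|E\|_{X^{-1}_t}\\
&\le\big(\tfrac18+C_1\alpha\big)\beta+C_1\|Y\|_{X^0_t}^2\,\alpha+\|E\|_{X^{-1}_t},
\end{align*}
where $C_1$ depends only on $d$. As long as $C_1\alpha\le\frac18$, Gr\"onwall's
inequality gives
\[
\alpha(t)+\frac14\int_0^t\beta\,dt'\le e^{C_1K}\varepsilon .
\]
Take $\varepsilon_K=e^{-C_1K}/(16C_1)$. By continuity, this bound then holds at all
times $t\le T$ at which the solution exists. By \eqref{embed}, $\|r(t)\|_\infty$
cannot blow up at a positive time $t\le T$, and (L1) completes the proof.
\end{proof}

\begin{proposition}[One step]\label{prop:step}
Let $\F$ be admissible. For all sufficiently large $\lambda$, the family
$\F^\lambda$ is admissible. Moreover, with $D$ and $W$ as in \eqref{Y} and
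$\tau=\lambda^{-1/2}$, the three quantities
\begin{gather*}
\sup_{\tau\le t\le T}\|Z_{\F^\lambda}-Z_\F\|_{C^1},\qquad\qquad
[Z_{\F^\lambda}-W]_{(0,\tau]},\\
\sup_{0\le t\le\tau}
\big\|Z_{\F^\lambda}-Z_*-W-(1-\gamma(\lambda^2t))D\big\|_{\Wm}
\end{gather*}
tend to $0$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{le:stab} to the field \eqref{Y} and to
$r_0=D(\F^\lambda)-W(0)$. By Proposition \ref{prop:error} and \eqref{data-error},
$K$ can be taken independent of $\lambda$, and $\varepsilon\lesssim\lambda^{-1}$.
So for large $\lambda$ the family $\F^\lambda$ is admissible, and
\[
Z_{\F^\lambda}=Z_\F+W-\gamma D+r,\qquad
\sup_{t\le T}\|r\|_{X^{-1}_t}+\int_0^T\|r\|_{X^1_t}\,dt\lesssim\lambda^{-1}.
\]
For $t\ge\tau$ we have $\|W-\gamma D\|_{C^1}\lesssim\lambda^2e^{-\lambda^{3/2}}$,
and $\|r\|_{C^1}\lesssim(\lambda\tau)^{-1}=\lambda^{-1/2}$ by \eqref{embed}. This
handles the first quantity.

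The field $Z_\F-\gamma D$ is bounded in $C^1$ uniformly in $\lambda$. By
\eqref{short} and \eqref{XtoCrit}, the second quantity is
$O(\tau^{1/2}+\lambda^{-1})$.

The field in the third quantity equals $Z_\F(t)-Z_\F(0)+r(t)$. By \eqref{embed},
its norm is $O(\tau+\lambda^{-1})$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We keep the normalization $T_*=0$ of Section \ref{sec:principal}. In this proof,
$C$ denotes constants independent of $k$.

\textbf{Step 1: the iteration.}
Let $\F_0$ consist of the single packet
\[
\big(\delta\rho_\circ(x_1)\rho_\circ(x_2),\ e_1,\ 1\big).
\]
Its impulse is $\delta^2$ times a fixed smooth field. By Lemma \ref{le:stab} with
$Y=\bar Z$ and $E=0$, we can fix $\delta\in(0,1)$ so that $\F_0$ is admissible.

For $k\ge1$ put $\F_k=(\F_{k-1})^{\lambda_k}$, and let $W_k$ be the wave of
$\F_{k-1}$ at frequency $\lambda_k$. Write $Z_k=Z_{\F_k}$, $D_k=D(\F_k)$,
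$\Omega_k=\Omega(\F_k)$, and
\[
\tau_k=\lambda_k^{-1/2},\qquad t_k=\lambda_k^{-2},\qquad t_0=T .
\]
Given $\F_{k-1}$, we choose $\lambda_k$ so large that $\F_k$ is admissible, Lemma
\ref{le:wave} applies to $W_k$, and
\begin{gather}
\|Z_k-Z_{k-1}\|_{C^1}\le2^{-k}\quad\text{on }[\tau_k,T],\qquad
[Z_k-W_k]_{(0,\tau_k]}\le2^{-k},\label{A}\\
\big\|Z_k-Z_*-W_k-(1-\gamma(\lambda_k^2t))D_{k-1}\big\|_{\Wm}\le2^{-k}
\quad\text{on }[0,\tau_k],\label{B}\\
\|D_k-W_k(0)\|_{\Wm}\le2^{-k},\qquad|\Omega_k|\le2^{-k}|\T^d|,\label{C}\\
\tau_k<\min\{2^{-k},t_{k-1}\},\qquad\Phi(\tau_k^{-1/4})\ge2^k.\label{D}
\end{gather}
This is possible by Proposition \ref{prop:step}, Lemma \ref{le:split} and
\eqref{embed}.

Every $\F_k$ contains a packet with $|\sigma|=1$ and $a(0)\ge\delta$. Indeed, this
is true for $k=0$, and the packet labeled $\circ$ in \eqref{children} inherits it:
$|\sigma_\circ|=|\sigma|$ and
$a_\circ(0)=\sqrt{2a(0)/\mu}\ge\sqrt\delta\ge\delta$.

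The intervals $I_k=(\tau_{k+1},\tau_k]$ partition $(0,\tau_1]$, and $t_k\in I_k$. By
\eqref{A}, the solutions $Z_k$ converge for $t>0$ to a limit $Z$ with
\begin{equation}\label{tail}
\|Z-Z_k\|_{C^1}\le2^{-k}\quad\text{on }[\tau_{k+1},T].
\end{equation}
By (L2), $Z$ is a classical solution on $(0,T]$. Its mean is that of $Z_*$, and its
velocity is divergence-free. From \eqref{A}, \eqref{tail} and \eqref{short} we get
\begin{equation}\label{structure}
[Z-W_k]_{I_k}\le3\cdot2^{-k}.
\end{equation}
For $t\le0$ we let $Z$ be the given classical solution, so that item \ref{it1}
holds. Since $Z$ is smooth on $[\tau_2,T]$, the remaining bounds need only be
checked on the intervals $I_k$ with $k\ge2$.

\textbf{Step 2: the blowup rate.}
Lemma \ref{le:wave}(i) gives $[W_k]_{I_k}\le C$. Hence
\begin{equation}\label{crit}
[Z]_{I_k}\le C,
\end{equation}
which contains the upper bounds of item \ref{it2}. Let $v$ be either component of
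$Z$. By Lemma \ref{le:wave}(ii) and \eqref{structure},
\[
\min\big\{t_k^{1/2}\|v(t_k)\|_\infty,\ t_k\|\nabla\times v(t_k)\|_\infty\big\}
\ge c_0\delta-C2^{-k}.
\]
Discarding finitely many $k$, we obtain the lower bounds of item \ref{it2}.

\textbf{Step 3: integrability.}
For $1\le p<\infty$, Lemma \ref{le:wave}(i), \eqref{C} and \eqref{structure} give
\[
\|Z\|_{L^2(I_k;L^p)}\le C|\Omega_{k-1}|^{1/p}+C2^{-k}\le C2^{-k/p},
\]
which is summable in $k$. Next, let $L=\tau_k^{-1/4}\ge1$. For $z\ge0$ and $j=1,2$,
considering the cases $z\le L$ and $z>L$ and using \eqref{D}, we have
$z^j/\Phi(z)\le L^2+2^{-k}z^j$. By \eqref{crit},
\[
\int_{I_k}\frac{\|v\|_\infty^2}{\Phi(\|v\|_\infty)}
+\frac{\|\nabla v\|_\infty}{\Phi(\|\nabla v\|_\infty)}\,dt
\le2\tau_k^{1/2}+C2^{-k}\le C2^{-k/2}.
\]
Summing in $k$ proves item \ref{it4}.

\textbf{Step 4: the time $t=0$.}
Let $t\in I_k$ with $k\ge2$. By \eqref{B}, \eqref{C} and \eqref{tail},
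\[
\big\|Z(t)-Z_*-W_k(t)-(1-\gamma(\lambda_k^2t))W_{k-1}(0)\big\|_{\Wm}\le C2^{-k},
\]
and the field inside the norm has zero mean. Recall that $0\le\gamma\le1$ and
$\Omega_{k-1}\subset\Omega_{k-2}$. Lemma \ref{le:wave}(i) therefore gives
\begin{equation}\label{potential}
Z(t)-Z_*=\div F(t),\qquad|F(t)|\le2C_0\mathbf 1_{\Omega_{k-2}}+C2^{-k}.
\end{equation}
Thus $Z$ is bounded in $\Wm$. Also $\|F(t)\|_{L^1}\le C2^{-k}$, so $Z(t)\to Z_*$ in
distributions as $t\to0+$. Hence $Z$ is continuous in distributions at all times,
and item \ref{it3} follows.

Finally, let $\varphi$ be a test function as in Definition \ref{def:weak}.
Integrate the equations against $\varphi$ over $t\le0$ and over $t\ge\eta$, where
$\eta>0$; on both sets $Z$ is classical. Let $\eta\to0$. The space-time integrals
converge because $Z\in L^2_{t,x}$. By \eqref{potential}, the boundary terms at
$t=0$ and $t=\eta$ cancel in the limit. So $Z$ is a weak solution with the given
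data.
\end{proof}

\begin{remark}\label{rem:sigma0}
The condition $|\sigma|=1$ was used only for the lower bounds on $B$. If the first
packet has $\sigma=0$, then so do all the others, and every $D_k$ is a planar
velocity field with no magnetic part. The same proof then gives, for two-component
fields on $\T^2$, all of Theorem \ref{main-thm} except the lower bounds on $B$. If
$\sigma=0$ and $B_0=0$, then $B\equiv0$ in any dimension, and we recover
\cite[Theorem 1.1]{CDP} for the Navier--Stokes equations.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:planar}]
The mean of $B$ is constant in time, and $\div B$ solves the heat equation. Both
tend to $0$ as $t\to T_*+$, so both vanish. Hence $B=\nabla^\perp\psi$, where
$\psi$ has zero mean, $\psi(t)\to0$ in distributions as $t\to T_*+$, and
\[
\partial_t\psi-\Delta\psi+u\cdot\nabla\psi=0 .
\]
Write Duhamel's formula from a time $t'>T_*$ and let $t'\to T_*$. This gives
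\[
\|\psi(t)\|_{L^2}\le\int_{T_*}^t\|u\|_{L^4}\|B\|_{L^4}\,ds\longrightarrow0
\qquad\text{as }t\to T_*+ .
\]
But $\|\psi(t)\|_{L^2}$ is nonincreasing on $(T_*,T]$, because $\div u=0$.
Therefore $\psi\equiv0$.
\end{proof}

\appendix

\section{An oscillation estimate}

\begin{lemma}\label{le:osc}
Let $b\in C_c^\infty((-\pi,\pi)^2)$, and let $\xi\in\R^2$ be a unit vector. Let
$\phi(s,y)$ be smooth on $[0,\infty)\times\T$, with zero mean in $y$ and
$|\partial_y^4\phi|\le Me^{-s}$. Then for $\nu\in\{-1,0\}$, $\lambda\ge1$ and
$t\in[0,T]$,
\[
\big\|b(x)\,\phi(\lambda^2t,\lambda\xi\cdot x)\big\|_{X^\nu_t}
\le C\lambda^\nu e^{-\lambda^2t/2},
\]
where $C$ depends only on $b$, $M$ and $T$.
\end{lemma}

\begin{proof}
We have $\phi=\sum_{j\ne0}\phi_j(s)e^{ijy}$ with $|\phi_j(s)|\le Mj^{-4}e^{-s}$. Fix
$j\neq0$ and put $\eta=j\lambda\xi$. The Fourier coefficients of the periodic
extension of $be^{i\eta\cdot x}$ vanish unless $n\in\mathbb Z^2\times\{0\}$. There
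they equal $\tilde b(n-\eta)$, where the Schwartz function $\tilde b$ is the
suitably normalized Fourier transform of $b$ on $\R^2$. Since
$\lambda\le|\eta|\le2\langle n\rangle\langle n-\eta\rangle$, we have
\[
\langle n\rangle^\nu\le2\lambda^\nu\langle n-\eta\rangle,\qquad
\omega_t(n)\le2\omega_t(\eta)\,\omega_T(n-\eta)
\le Cj^2(1+\lambda^2t)\langle n-\eta\rangle^2 .
\]
The sum $\sum_{n\in\mathbb Z^2}\langle n-\eta\rangle^3|\tilde b(n-\eta)|$ is
bounded uniformly in $\eta\in\R^2$. Hence
\[
\|be^{i\eta\cdot x}\|_{X^\nu_t}\le Cj^2\lambda^\nu(1+\lambda^2t).
\]
Multiply by $|\phi_j(\lambda^2t)|$, sum over $j$, and use
$(1+s)e^{-s}\le2e^{-s/2}$.
\end{proof}

\end{document}
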